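\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{ALGEBRAIC 2-COMPLEXES OVER DIHEDRAL GROUPS\\ BY ELEMENTARY OPERATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mannan proved that the dihedral group $D_8$ has the D(2) property. We give a
short, self-contained proof which works for every dihedral group of order $4n$.
It shows that an algebraic $2$-complex over such a group is determined up to
homotopy by its Euler characteristic, and is realized by a presentation. The
argument reduces one unimodular column by elementary operations, using Euclid's
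algorithm and two stable range lemmas of Bass, whose proofs are included. No
$k$-invariants or cancellation theorems for lattices are needed.
\end{abstract}

\section*{Introduction}

We prove two theorems about the dihedral group $D_{4n}$ of order $4n$, where
$n\ge1$. Let $K$ be the Cayley complex (that is, the presentation $2$-complex) of
\[
D_{4n}=\langle x,y\mid x^2,\ y^2,\ (xy)^{2n}\rangle .
\]
Theorem \ref{alg} says that every algebraic $2$-complex over $\Z[D_{4n}]$ is
realized by the wedge of $K$ with some number of $2$-spheres. Theorem \ref{geo}
says that every finite $3$-complex with this fundamental group, whose third
cohomology vanishes for all coefficients, is homotopy equivalent to such a wedge.

Wall's D(2) problem \cite{Wall} asks whether a finite connected $3$-complex $X$,
with $H^3(X;M)=0$ for all $\pi_1(X)$-modules $M$, is homotopy equivalent to a
finite $2$-complex. A group has the \emph{D(2) property} if this is so whenever
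it is the fundamental group of $X$. Recent preprints give counterexamples for
infinite groups \cite{OAI,BBMN}.

Johnson \cite{John} established the property for the groups $D_{4n+2}$. The case
of $D_8$ is the leading result of Mannan's thesis \cite[Theorem 2.3.4]{Thesis},
also published in \cite{Mann}, and it is the result that we reprove. Mannan
realizes $k$-invariants by a determinant calculation. This shows that over
$D_{2^m}$ a complex with standard second homology is unique
\cite[Theorem 2.2.11]{Thesis}. He then applies Swan's torsion free cancellation
theorem for $\Z[D_8]$ \cite{Swan}. O'Shea \cite{Shea} and Mannan and O'Shea
\cite{MO} extended these two stages to all $D_{4n}$, the second by way of the
Swan--Jacobinski theorem. Hambleton \cite{Hamb} gave a uniform proof for all
finite subgroups of $SO(3)$, up to simple homotopy, by applying the cancellation
theory of Hambleton and Kreck \cite{HK}.

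Our statements are therefore known, and the contribution is the proof. Its plan is
that of \cite{HK,Hamb}: cancel surplus spheres by elementary automorphisms of
$\pi_2\oplus\Z[G]$, treating the augmentation separately. In those papers the
automorphisms come from a general theorem on lattices over orders (see also
\cite{BM}). We replace that theorem by the direct reduction in \S\ref{uni}. Its
main point is that the single cycle $(x-1,y-1,0)$ lets us make the last coordinate
of a unimodular cycle congruent to $1$ modulo any given integer. After that, all
denominators may be ignored and the ordinary stable range lemma finishes the
reduction. Section 1 proves the standard facts that we need. Beyond basic
homological algebra and the theory of semisimple rings, we assume only the
Hurewicz and Whitehead theorems.

We end with notation. Throughout, $G$ is a finite group and $\La=\Z[G]$. Modules
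are finitely generated right $\La$-modules unless stated otherwise. The
augmentation is $\ep:\La\to\Z$ and its kernel is $I$. Elements of $\La^m$ are
columns, although we print them as rows, and $\ep$ is applied to them
coordinatewise. For $\xi\in\La^m$ put
\[
O(\xi)=\{f(\xi)\mid f\in\Hom_\La(\La^m,\La)\}.
\]
This is the left ideal generated by the coordinates of $\xi$. We call $\xi$
\emph{unimodular} if $O(\xi)=\La$.

An \emph{algebraic $2$-complex} is a chain complex $A_2\to A_1\to A_0$ of stably
free modules with $H_1=0$ and $H_0\cong\Z$. This includes the usual case of free
modules. We write $A(k)$ for the result of adding $\La^k$ to $A_2$ with zero
boundary, and $\simeq$ for (chain) homotopy equivalence.

\section{Algebraic methods}

Nothing in this section is specific to dihedral groups. The two lemmas of
\S\ref{sr} are due to Bass \cite{Bass}. The statements in \S\ref{stab} are
versions of results of Wall, Cohen and Johnson; see \cite{John} and
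\cite[\S2]{Hamb}.

\subsection{Stable range}\label{sr}

\begin{lemma}\label{sr1}
Let $R$ be a left Artinian ring, $a\in R$, and $L$ a left ideal with $Ra+L=R$.
Then $a+L$ contains a unit.
\end{lemma}

\begin{proof}
An element which is a unit modulo the radical is a unit, so we may take $R$
semisimple. Shrink $L$ so that $R=Ra\oplus L$. The left ideal $T=\{t\mid ta=0\}$
has $R/T\cong Ra$, so $T\cong L$ by the Jordan--H\"older theorem. Extend such an
isomorphism to a map of left modules $g:R\to L$. Then
$t\mapsto ta+g(t)=t(a+g(1))$ is injective on $R$, hence bijective. So $a+g(1)$ is
a unit.
\end{proof}

\begin{lemma}\label{sr2}
Let $a\in\La^r$ with $r\ge2$, and suppose that $(a,\lambda)\in\La^{r+1}$ is
unimodular. Then $a+t\lambda$ is unimodular for some $t\in\La^r$.
\end{lemma}

\begin{proof}
By Lemma \ref{sr1} for $\Q[G]$, there is
$b\in\La a_2+\dots+\La a_r+\La\lambda$ such that $a_1+qb$ is a unit of $\Q[G]$
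for some rational $q$. The determinant of multiplication by $a_1+qb$ is a
polynomial in $q$, so some integer $q$ will also do. Put $a_1'=a_1+qb$. Then
$m\La\subset\La a_1'$ for some integer $m>0$.

By Lemma \ref{sr1} for $\La/m\La$, some
$a_2'\in a_2+\La a_1'+\La a_3+\dots+\La a_r+\La\lambda$ is a unit modulo $m$.
Hence $a'=(a_1',a_2',a_3,\dots,a_r)$ is unimodular. By construction
$a'=Ea+s\lambda$, with $s\in\La^r$ and $E$ a product of elementary matrices. Take
$t=E^{-1}s$.
\end{proof}

\subsection{Stabilization and realization}\label{stab}

\begin{lemma}\label{quot}
Let $A$ and $C$ be algebraic $2$-complexes. For some $k$ there is a free direct
summand $P$ of $C(k)_2$, consisting of cycles, such that $A\simeq C(k)/P$.
\end{lemma}

\begin{proof}
Lift an isomorphism $H_0(C)\to H_0(A)$ to a chain map. Extend it to
$\phi:C(k)\to A$ by sending the new basis elements to generators of $H_2(A)$. Let
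$P$ be the kernel of the resulting surjection $H_2(C(k))\to H_2(A)$. The mapping
cone of $\phi$ gives an exact sequence
\[
0\to P\to C(k)_2\to C_1\oplus A_2\to C_0\oplus A_1\to A_0\to0 .
\]
Splitting it from the right shows that $P$ is a stably free direct summand of
$C(k)_2$. Increase $k$, sending the further basis elements to zero, until $P$ is
free. The map $C(k)/P\to A$ is then a homology isomorphism between bounded
complexes of projectives, and so is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{real}
Let $Y$ be the Cayley complex of a finite presentation of $G$, and let $X$ be a
connected CW complex with $\pi_1(X)=G$. If $C_*(\tilde Y)\simeq C_*(\tilde X)$
over $\La$, then $Y\simeq X$.
\end{lemma}

\begin{proof}
Let $\psi:C_*(\tilde Y)\to C_*(\tilde X)$ be an equivalence, with its sign chosen
so that it induces the identity on $H_0=\Z$. Choose a cellular map $g:Y\to X$
inducing the identity on $G$. Since $H_1(\tilde X)=0$, we may change $\psi$ by a
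chain homotopy so that it agrees with $\tilde g_*$ in degrees $0$ and $1$.

For each $2$-cell $e$ of $Y$, the chain $(\psi-\tilde g_*)(\tilde e)$ is now a
cycle. By the Hurewicz theorem it is an element of
$H_2(\tilde X^{(2)})=\pi_2(X^{(2)})$. Alter $g$ by pinching a sphere off $e$ and
mapping it by this element. The new map induces $\psi$, so it is a homotopy
equivalence by Whitehead's theorem.
\end{proof}

\section{The D(2) problem for dihedral groups}

From now on $G=D_{4n}$ and $C=C_*(\tilde K)$. Thus $C(k)$ is the algebraic complex
of the wedge of $K$ with $k$ spheres. In \S\ref{std} we record two facts about the
cycles of $C$. In \S\ref{uni} we move any unimodular cycle to a basis element, and
in \S\ref{main} we use this to remove the summand $P$ of Lemma \ref{quot}.

\subsection{The standard complex}\label{std}

Put $\Sigma=\sum_{i=0}^{2n-1}(xy)^i$. The complex $C$ is
$\La^3\xrightarrow{\partial_2}\La^2\xrightarrow{\partial_1}\La$, where
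\[
\partial_2=\begin{pmatrix}1+x&0&y\Sigma\\ 0&1+y&\Sigma\end{pmatrix},\qquad
\partial_1=\begin{pmatrix}x-1&y-1\end{pmatrix}.
\]
Let $J=\ker\partial_2$, and let $w=(-n,-n,1)\in\Z^3$.

\begin{lemma}\label{cycles}
\textup{(i)} There is $u\in J$ with $O(u)=I$.
\quad\textup{(ii)} $\ep(J)=2\Z w$.
\end{lemma}

\begin{proof}
For (i), take $u=(x-1,y-1,0)$.

Each of $(1+x)\Sigma$, $(1+y)\Sigma$, $\Sigma(1+x)$ and $y\Sigma(1+x)$ is the sum
of all elements of $G$. So $v=(-\Sigma,-\Sigma,1+x)$ lies in $J$, and
$\ep(v)=2w$. Conversely, let $j\in J$. Applying $\ep$ to $\partial_2j=0$ gives
$\ep(j)=\ep(j_3)w$. Let $\sigma:\La\to\Z$ be the ring homomorphism sending $x$ and
$y$ to $-1$. Applying it to $(1+y)j_2+\Sigma j_3=0$ gives $\sigma(j_3)=0$. As
$\sigma\equiv\ep$ modulo $2$, the integer $\ep(j_3)$ is even.
\end{proof}

\subsection{Unimodular cycles}\label{uni}

Fix $k\ge0$. Let $F=C(k)_2=\La^{k+3}$, whose module of cycles is $J\oplus\La^k$.
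Let $J_0$ be the submodule of cycles $j\in F$ with $\ep(j)=0$. It contains $u$,
and $O(j)\subset I$ for every $j\in J_0$.

\begin{lemma}\label{denom}
Put $r=k+2$. There are $p_1,\dots,p_r\in J_0$ and an integer $N>0$ such that:

\textup{(i)} $NJ_0\subset p_1\La+\dots+p_r\La$;

\textup{(ii)} $NI\subset O(\sum p_ia_i)$ whenever $(a_1,\dots,a_r)\in\La^r$ is
unimodular.
\end{lemma}

\begin{proof}
The ideal $S=I\otimes\Q$ is a factor of the semisimple ring $\Q[G]$. Its identity
is the central idempotent $\theta=1-|G|^{-1}\sum_{g\in G}g$. Tensoring $C(k)$ with
$S$ gives an exact sequence
\[
0\to J_0\otimes\Q\to S^{k+3}\to S^2\to S\to0 .
\]
By semisimplicity, $J_0\otimes\Q$ is free of rank $r$ over $S$ and is a summand of
$F\otimes\Q$. Choose a basis $p_1,\dots,p_r$ lying in $J_0$, and $\Q[G]$-linear
maps $\phi_i:F\otimes\Q\to\Q[G]$ with $\phi_i(p_h)=\delta_{ih}\theta$. Clearing
denominators, we find $N$ such that (i) holds and $N\phi_i(F)\subset\La$ for all
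$i$.

If $\sum b_ia_i=1$, then the map $\sum b_iN\phi_i:F\to\La$ sends $\sum p_ia_i$ to
$N\theta$. So $O(\sum p_ia_i)$ contains $I\cdot N\theta=NI$.
\end{proof}

\begin{proposition}\label{move}
Let $\xi$ be a unimodular cycle in $C(k+1)_2=F\oplus\La$. Some automorphism of the
complex $C(k+1)$ sends $\xi$ to $(0,\pm1)$.
\end{proposition}

\begin{proof}
We use the following operations on $F\oplus\La$:
\begin{align*}
\text{(A)}\quad&(j,\lambda)\mapsto(j+z\lambda,\ \lambda),
   &&z\in F\text{ a cycle};\\
\text{(B)}\quad&(j,\lambda)\mapsto(j,\ \lambda+f(j)),
   &&f\in\Hom_\La(F,\La).
\end{align*}
Each is invertible and preserves boundaries. Together with the identity in degrees
$0$ and $1$, it is therefore an automorphism of $C(k+1)$. We write $(j,\lambda)$
for the current image of $\xi$. Throughout, $j$ is a cycle and
$O(j)+\La\lambda=\La$. Operation (B) lets us add any element of $O(j)$ to
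$\lambda$.

\medskip
\emph{Step 1: we make $\ep(j)=0$ and $\ep(\lambda)=1$.}
For $i>3$ the $i$th basis element of $F$ is a cycle. So we may add integer
multiples of either of $j_i,\lambda$ to the other, and Euclid's algorithm makes
$\ep(j_i)=0$. Do this for each $i>3$ in turn.

By Lemma \ref{cycles}(ii), we now have $\ep(j)=(2cw,0,\dots,0)$ for an integer
$c$. Unimodularity makes $l=\ep(\lambda)$ coprime to $2c$. For any integer $t$,
operation (A) with $z=tv$ replaces $c$ by $c+tl$, and adding $tj_3$ to $\lambda$
replaces $l$ by $l+2tc$. If $c\ne0$, use the latter to make $|l|\le|c|$. As $l$ is
odd, and so nonzero, the former then makes $|c|<|l|$. Thus $|c|$ decreases, and
eventually $c=0$ and $l=\pm1$. Replacing $\xi$ by $-\xi$ if necessary, we have
$l=1$.

From here on (A) is used only with $z\in J_0$. Hence $j\in J_0$ and
$\lambda\in1+I$ at every later stage. Take $N$ and the $p_i$ from Lemma
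\ref{denom}.

\medskip
\emph{Step 2: we make $\lambda\in1+NI$ and $j\in NJ_0$.}
By Lemma \ref{sr1} for $\La/N\La$, an operation (B) makes $\lambda$ a unit modulo
$N$. Choose $\mu$ with $1-\mu\lambda\in N\La$. Operation (A) with $z=(u-j)\mu$
replaces $j$ by
\[
u+(j-u)(1-\mu\lambda)\ \in\ u+NJ_0 .
\]
Since $1-\lambda\in I=O(u)$, there is $f$ with $f(u)=1-\lambda$. Operation (B)
with this $f$ puts $\lambda$ in $1+Nf(J_0)\subset1+NI$. Then (A) with $z=-j$
replaces $j$ by $j(1-\lambda)\in NJ_0$.

\medskip
\emph{Step 3: we reach $(0,1)$.}
By Lemma \ref{denom}(i) we may write $j=\sum p_ia_i$. As
$O(j)\subset\sum\La a_i$, the column $(a_1,\dots,a_r,\lambda)$ is unimodular.
Since $r\ge2$, Lemma \ref{sr2} gives $t_i\in\La$ such that the column
$(a_i+t_i\lambda)_i$ is unimodular. Apply (A) with $z=\sum p_it_i$. Lemma
\ref{denom}(ii) now gives $1-\lambda\in NI\subset O(j)$, so (B) makes $\lambda=1$.
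Finally (A) with $z=-j$ makes $j=0$.
\end{proof}

\subsection{The D(2) property for $D_{4n}$}\label{main}

\begin{theorem}\label{alg}
Every algebraic $2$-complex $A$ over $\Z[D_{4n}]$ is chain homotopy equivalent to
$C(k)$ for some $k\ge0$. The integer $k$ is determined by the Euler characteristic
$\chi(A)=k+2$, and also by the $\Z$-rank $4n(k+2)-1$ of $H_2(A)$.
\end{theorem}

\begin{proof}
Write $A\simeq C(k)/P$ as in Lemma \ref{quot}, with $k$ as small as possible.
Suppose that $P\ne0$, and let $\xi$ belong to a basis of $P$. Since $P$ is a
summand, $\xi$ is a unimodular cycle. By Lemma \ref{cycles}(ii) the coordinates of
any element of $J$ have even augmentation, so $k\ge1$.

Proposition \ref{move} gives an isomorphism $C(k)/\xi\La\cong C(k-1)$. It carries
$P/\xi\La$ to a free direct summand $P'$ of $C(k-1)_2$ consisting of cycles. Then
$A\simeq C(k-1)/P'$, contrary to the choice of $k$. So $P=0$. The two numerical
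formulas follow by counting ranks in $C(k)$.
\end{proof}

\begin{theorem}\label{geo}
Let $X$ be a finite connected $3$-complex with $\pi_1(X)\cong D_{4n}$, such that
$H^3(X;M)=0$ for every module $M$. Then $X$ is homotopy equivalent to the wedge of
$K$ with $\chi(X)-2$ copies of $S^2$.
\end{theorem}

\begin{proof}
Take $M=C_3(\tilde X)$. The identity of $M$ is a cocycle, hence a coboundary,
which means that $\partial_3$ has a left inverse. So $C_*(\tilde X)$ is the direct
sum of the contractible complex $M\to\partial_3M$ and an algebraic $2$-complex. By
Theorem \ref{alg}, $C_*(\tilde X)\simeq C(k)$ with $k=\chi(X)-2$. Apply Lemma
\ref{real} to the presentation of $G$ with $k$ trivial relators added.
\end{proof}

\begin{corollary}\label{d8}
Every group $D_{4n}$, and in particular $D_8$, has the D(2) property.
\end{corollary}

\subsection{Summary}

Corollary \ref{d8} contains \cite[Theorem 2.3.4]{Thesis}. By Theorem \ref{alg},
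two algebraic $2$-complexes over $D_{4n}$ are equivalent as soon as their second
homology groups have the same rank. This contains \cite[Theorem 2.2.11]{Thesis}.

The group entered the proof only through Lemma \ref{cycles} and the ranks of the
modules in $C$. The same proof therefore applies to the tetrahedral, octahedral
and icosahedral groups $\langle x,y\mid x^2,y^3,(xy)^m\rangle$, $m=3,4,5$, which
were first treated in \cite{Hamb}. Indeed, $u$ is still a cycle, and $H_2(K;\Z)$
is generated by a primitive vector $w\in\Z^3$. Hopf's formula gives
$H_2(K;\Z)/\ep(J)\cong H_2(G;\Z)$, and these groups have Schur multiplier of order
two, so again $\ep(J)=2\Z w$. In Step 1 one takes any $v\in J$ with $\ep(v)=2w$,
and replaces $j_3$ by an integer linear form in $j_1,j_2,j_3$ with value $1$ on
$w$.

We make no claim about simple homotopy type. Nor do we recover Johnson's theorem
for $D_{4n+2}$. There the least Euler characteristic is $1$, and the hypothesis
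$r\ge2$ in Step 3 fails.

\end{document}
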